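\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\SCI}{\operatorname{SCI}}

\title{The Region of Asymptotic Chern Ratios of $\Z_2^s$-Covers of Weighted Projective Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, for every $s$, the set of limits of the Chern ratios $x=e/24\chi$ and $y=-K^3/24\chi$ of $\Z_2^s$-covers of a weighted projective threefold with generic branch locus. When $s$ also varies, the limits fill the region between two infinite chains of explicit cubic arcs. As a consequence, the bound $y(3x+1)-4\le 8/3$ of Gallardo and Mukherjee holds with the optimal constant $1/2$ in place of $8/3$. We also obtain the optimal lower bound for $x$ for each $s$, and the corresponding region for smooth covers of $\mathbb P^3$. The proofs rest on a symmetrization of the branch degrees and on a second variation argument.
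\end{abstract}
\maketitle

\section{Introduction}
Geography asks which Chern numbers occur in a given class of varieties. For a threefold $X$ of general type, the natural coordinates are
\[
x=\frac{e(X)}{24\chi(\OO_X)},\qquad y=\frac{-K_X^3}{24\chi(\OO_X)}.
\]
Their study goes back to Hunt \cite{Hu}, and they are bounded on smooth threefolds with ample canonical class \cite{CL}. Exact descriptions are rare. For complete intersections, the accumulation points were found by Chang \cite{Ch} and the convex hull by Sheng, Xu and Zhang \cite{SXZ}.

We consider the $\Z_2^s$-covers of a well-formed complex weighted projective threefold $Y$, recently studied by Gallardo and Mukherjee \cite{GM}, and we answer three questions:
\begin{enumerate}
\item[(i)] What are the optimal bounds for their asymptotic Chern ratios?
\item[(ii)] Exactly which points of the plane occur as limits?
\item[(iii)] Which of these are limits of smooth covers of $\mathbb P^3$?
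\end{enumerate}

\subsection{Sharp bounds for the Chern ratios}
Let $\cR_s$ be the set of limits of $(x,y)$ along sequences of generic $\Z_2^s$-covers of $Y$ (see Section~\ref{sec:inv}) whose total branch degree tends to infinity. Put $\SCI(x,y)=y(3x+1)-4$. By \cite[Theorem 1.1.1]{GM}, the points of $\cR_s$ satisfy
\[
-\frac12\le\SCI\le\frac83,\qquad
\frac{3\cdot2^{2s-2}+2^{s+1}-1}{3(2^s-1)^2}\le x\le2,\qquad
\frac12\le y\le2(1-2^{-s})^2 .
\]
Four of these six bounds are shown there to be attained. Our first result gives the optimal form of the other two.

\begin{theorem}\label{thm:bounds}
For every $s\ge1$ and every $(x,y)\in\cR_s$,
\[
\SCI(x,y)\le\frac12,\qquad x\ge\frac{(2^s+2)(2^s+4)}{3\cdot4^s}.
\]
The first inequality is an equality only at $(1,9/8)$, which belongs to $\cR_s$ for all $s\ge2$. The second is an equality when all the branch degrees are asymptotically equal.
\end{theorem}

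\subsection{The region of limits}
We deduce the first bound from a description of $\cR_s$ itself. It is simplest in the projective coordinates
\begin{equation}\label{eq:coord}
u=\frac2y-1,\quad v=\frac{3x-1}{y},\qquad\text{so that}\qquad
x=\frac{1+u+2v}{3(1+u)},\quad y=\frac2{1+u}.
\end{equation}
Identify $G=\Z_2^s$ with $\{0,\dots,2^s-1\}$ by binary expansion, and write $\oplus$ for the group law. Let $\Delta_s$ be the simplex of probability vectors $r=(r_g)_{g\in G}$ with $r_0=0$, and set
\[
a(r)=\sum_g r_g^3,\qquad b(r)=\sum_g r_g^2,\qquad T(r)=\sum_{g\oplus h\oplus k=0}r_gr_hr_k .
\]
If the branch degrees have limiting proportions $r$, the formulas of \cite{GM} give the limit point
\[
u(r)=3b(r)-T(r),\qquad v(r)=7a(r)+3b(r).
\]
Let $U_j$ be the uniform vector on $\{1,\dots,2^j-1\}$, and $F_p$ the uniform vector on $\{p,\dots,2^s-1\}$. For $1\le i<j$ put $M=2^j$ and $\lambda=(2^j-2^i)/(2^i-1)$. At the point $(1-t)U_j+tU_i$ we have
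\begin{equation}\label{eq:arc}
\begin{aligned}
(M-1)^2u&=2M-1+3M\lambda t^2-\lambda(M-\lambda)t^3,\\
(M-1)^2v&=3M+4+3(M+6)\lambda t^2+7\lambda(\lambda-1)t^3 .
\end{aligned}
\end{equation}
Denote the point with $t=0$ by $(u_j,v_j)$, and put $(u_1,v_1)=(3,10)$. We need three kinds of functions.
\begin{itemize}
\item The arc \eqref{eq:arc} with $0\le t\le1$ is the graph of a function $\gamma_{ij}$ on $[u_j,u_i]$.
\item The arc \eqref{eq:arc} with $(i,j)=(s-1,s)$ and $-1/\lambda\le t\le0$ is the graph of a function $\gamma_s^-$ on $[u_s,6/2^s]$.
\item For $0<\rho\le1$ let $\ell=\lfloor1/\rho\rfloor$ and $\rho'=1-\ell\rho$. The number $u=3(\ell\rho^2+\rho'^2)$ increases continuously from $0$ to $3$ with $\rho$, and we put $w(u)=u+7(\ell\rho^3+\rho'^3)$.
\end{itemize}

\begin{theorem}\label{thm:region}
For every $s\ge2$, in the coordinates \eqref{eq:coord},
\[
\cR_s=\{(u,v)\mid u_s\le u\le3,\ \ v_s^-(u)\le v\le v^+(u)\},
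\]
where the two boundary functions are as follows.
\begin{enumerate}
\item[(i)] On $[u_j,u_{j-1}]$ we have $v^+=\max(\gamma_{1j},\gamma_{j-1,j})$. This equals $\gamma_{j-1,j}$ if $j\notin\{3,4,5\}$.
\item[(ii)] On $[6/2^s,3]$ we have $v_s^-=w$.
\item[(iii)] On $[u_s,6/2^s]$ we have $v_s^-=\gamma_s^-$ if $s\notin\{3,4,5\}$.
\item[(iv)] If $s\in\{3,4,5\}$, the graph of $v_s^-$ on $[u_s,6/2^s]$ is the lower envelope of the images under $(u,v)$ of the segments $[F_p,F_q]$ with $p<q$ and of the triangles $[F_3,F_4,F_q]$ with $q\ne1,4$. Here $p,q\in\{1,2,4,\dots,2^{s-1}\}$.
\end{enumerate}
\end{theorem}

Part (iv) involves at most ten segments and three triangles. We do not locate the points where their images cross.

\subsection{Covers of arbitrary rank and smooth covers}
Gallardo and Mukherjee found smooth covers of $\mathbb P^3$ in the zone $\SCI>0$, which Hunt had conjectured to be empty. The second part of the next result says how far into this zone their limits reach. We put $w(0)=v^+(0)=0$.

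\begin{corollary}\label{cor}
Consider sequences of generic covers whose total branch degree tends to infinity, with $s$ allowed to vary.
\begin{enumerate}
\item[(i)] The set of limits of the Chern ratios is $\{0\le u\le3,\ w(u)\le v\le v^+(u)\}$.
\item[(ii)] For smooth covers of $\mathbb P^3$ it is $\{0\le u\le3,\ w(u)\le v\le u+7(u/3)^{3/2}\}$. The maximum of $\SCI$ on this set is $(85\sqrt{85}-657)/304=0.4166\ldots$
\end{enumerate}
\end{corollary}

Three ingredients come from earlier work. The asymptotic formulas and the convexity of $u$ are from \cite{GM}. Lemma~\ref{lem:sort} is a case of the rearrangement inequality of Huczynska, Rakhmonov and Yip \cite{HRY}; see \cite{SS} for an earlier result on sets. The range of $a$ for given $b$, which produces $w$, is known in information theory \cite{BS,Ha}. The main work lies in optimizing $a$ and $T$ simultaneously. Lemma~\ref{lem:flag} makes a maximizer constant on the layers of a flag of subgroups, and Lemma~\ref{lem:index} leaves it at most two nonzero values.

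\subsection{Notation}
For integers $p<q$ we write $[p,q)=\{p,\dots,q-1\}\subset G$. Powers of two include $1$, and a \emph{block} is a set $[n,2n)$ with $n$ a power of two. Monotonicity of $r$ refers to the sequence $r_1,r_2,\dots$. We apply $a,b,T$ to arbitrary functions, and $T(\cdot,\cdot,\cdot)$ is the symmetric trilinear form of $T$. Convolution is denoted by $*$, and $\widehat f(\chi)=\sum_g\chi(g)f_g$. Thus $b(f)=2^{-s}\sum_\chi\widehat f(\chi)^2$ and $T(f)=2^{-s}\sum_\chi\widehat f(\chi)^3$.

\section{Preliminaries}
\subsection{Invariants of generic covers}\label{sec:inv}
A normal $G$-cover $\pi\colon X\to Y$ has branch divisors $D_g$ of degrees $d_g$, for $g\ne0$. We have $\pi_*\OO_X=\bigoplus_\chi\OO_Y(-l_\chi)$ with $2l_\chi=\sum_{\chi(g)=-1}d_g$. Conversely, reduced divisors without common components define a cover whenever all the $l_\chi$ are integers \cite{Pa,AP}. As in \cite{GM}, the cover is \emph{generic} if the $D_g$ and their pairwise intersections are well-formed and quasi-smooth, any three meet transversally in the smooth locus of $Y$, and no four meet. Put $d=\sum d_g$ and $r_g=d_g/d$, and let $A$ be the product of the weights of $Y$.

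\begin{proposition}[{cf.\ \cite[Section 3]{GM}}]\label{prop:inv}
The coordinates \eqref{eq:coord} of a generic cover are $(u(r),v(r))+O(1/d)$ as $d\to\infty$, uniformly in $s$. The set $\cR_s$ is the image of $\Delta_s$ under $(u,v)$.
\end{proposition}
\begin{proof}
We recall the calculation to check the uniformity. All constants depend only on $Y$. The Hurwitz formula gives $2^{-s}K_X^3=d^3/8A+O(d^2)$. Next, $l_\chi=d(1-\widehat r(\chi))/4$, while $\chi(\OO_Y(-l))=-l^3/6A+O(l^2+1)$ and
\begin{equation}\label{eq:fourier}
2^{-s}\sum_\chi(1-\widehat r(\chi))^3=1+u(r).
\end{equation}
Hence $-24\cdot2^{-s}\chi(\OO_X)=(1+u)d^3/16A+O(d^2)$.

A smooth point of $Y$ has $2^s/|H|$ preimages, where $H$ is generated by the $g$ such that $D_g$ contains the point. By additivity,
\[
2^{-s}e(X)=-\frac12\sum_g e(D_g)+\frac14\sum_{g<h}e(D_g\cap D_h)
-\frac18\sum_{\substack{g<h<k\\ g\oplus h\oplus k\ne0}}\frac{d_gd_hd_k}{A}+O(d).
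\]
The error accounts for $e(Y)$ and for the singular locus, a union of torus orbits of dimension at most one which meets the $D_g$ in $O(d)$ points. By adjunction (see \cite[Section 3.2]{GM}), $e(D_g)=d_g^3/A+O(d_g^2)$ and $e(D_g\cap D_h)=-d_gd_h(d_g+d_h)/A+O(d_gd_h)$. So, up to $O(d^2)$, the number $-2^{-s}e(X)$ equals $d^3/8A$ times
\[
4a+2(b-a)+\tfrac16(1-3b+2a-T)=\tfrac16(1+u+2v).
\]
This proves the first claim. By Bertini's theorem, general divisors whose degrees are positive multiples of a suitable fixed even integer define a generic cover. The resulting vectors $r$ are dense in $\Delta_s$, and the second claim follows.
\end{proof}

\subsection{Convexity and cubic arcs}
From now on $s\ge2$.

\begin{lemma}\label{lem:convex}
We have $u(\Delta_s)=[u_s,3]$. For $c$ in this interval, the values of $v$ on $\{u=c\}$ form an interval $[v_s^-(c),v_s^+(c)]$. The maximum of $v$ on $\{u\le c\}$ and its minimum on $\{u\ge c\}$ are attained only where $u=c$.
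\end{lemma}
\begin{proof}
Both $u$ and $v$ are strictly convex on $\Delta_s$, the former by \eqref{eq:fourier}, and both are invariant under $\operatorname{Aut}(G)$. So their only local minimum is $U_s$, and their only local maxima are the vertices. This gives the first and last claims.

Let $u(r)=c>u_s$. Unless $r$ is a vertex, convexity allows us to move it along a line to a smaller face without decreasing $u$. Thus $r$ is joined to a vertex by a path in $\{u\ge c\}$. Project this path onto $\{u=c\}$ along the rays from $U_s$. The new path ends on the segment from $U_s$ to a vertex, and the value of $v$ at its end does not depend on the vertex. Hence $v(\{u=c\})$ is connected.
\end{proof}

Let $M=2^j$ and $N=M-1$. If $r=U_j+f$, where $f$ is supported on $[1,M)$ and has sum zero, then
\begin{equation}\label{eq:expand}
b(r)=\frac1N+b(f),\quad a(r)=\frac1{N^2}+\frac{3b(f)}N+a(f),\quad
T(r)=\frac{N-1}{N^2}-\frac{3b(f)}N+T(f).
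\end{equation}
For $r=U_i$ this yields $b(f)=\lambda/N$, $a(f)=\lambda(\lambda-1)/N^2$ and $T(f)=\lambda(M-\lambda)/N^2$, and \eqref{eq:arc} follows. The slope of that arc is
\begin{equation}\label{eq:slope}
\frac{dv}{du}=\frac{2(M+6)+7(\lambda-1)t}{2M-(M-\lambda)t}.
\end{equation}
Since $1<\lambda<M$, it is positive and increasing for $-1/\lambda\le t\le1$, and $du/dt$ has the sign of $t$. So $\gamma_{ij}$ is increasing and convex, and $\gamma_s^-$ is increasing and concave. The graph of $\gamma_s^-$ is the image of the segment from $U_s=F_1$ to $F_{2^{s-1}}$.

For $\kappa>0$ put $C_\kappa=\kappa a+T$. With $j$ fixed, let $\phi_i$ be the positive multiple of $U_i-U_j$ with $b(\phi_i)=1$.

\begin{lemma}\label{lem:ends}
The numbers $C_\kappa(\phi_i)$, $1\le i<j$, are positive, and the largest occurs at $i=1$ or $i=j-1$. If $\kappa\le\sqrt M$, it occurs at $i=j-1$.
\end{lemma}
\begin{proof}
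Both $a(\phi_i)$ and $T(\phi_i)$ are positive, and
\[
\sqrt N\,C_\kappa(\phi_i)=(\kappa-1)\sqrt\lambda+(M-\kappa)/\sqrt\lambda .
\]
This function of $\sqrt\lambda$ is convex if $\kappa\le M$ and increasing otherwise. The extreme values of $\lambda$ are $\lambda_1=M-2$ and $\lambda_{j-1}=M/(M-2)$. The value at the first minus the value at the second is $(\sqrt{\lambda_1}-\sqrt{\lambda_{j-1}})(1+1/\sqrt M)(\kappa-\sqrt M)$.
\end{proof}

\subsection{Symmetrization of the branch degrees}
We include the short compression proof of the following lemma.

\begin{lemma}[cf.\ \cite{HRY}]\label{lem:sort}
Let $r^\uparrow,r^\downarrow\in\Delta_s$ be the nondecreasing and nonincreasing rearrangements of $r\in\Delta_s$. Then $T(r^\uparrow)\le T(r)\le T(r^\downarrow)$.
\end{lemma}
\begin{proof}
Let $f$ be a real function on $G$ and let $e\ne0$. Let $K$ be the subgroup of elements having digit $0$ in the leading position of $e$, so that $k<k\oplus e$ for $k\in K$. The functions $f^\pm_k=f_k\pm f_{k\oplus e}$ on $K$ satisfy $2T(f)=T(f^+)+T(f^-)$. Sorting each pair $(f_k,f_{k\oplus e})$ decreasingly replaces $f^-$ by $|f^-|$, so it does not decrease $T$. If it changes $f$, it decreases $\sum_g gf_g$. After finitely many such moves, $f$ is nonincreasing on all of $G$. Apply this to $-r$ and to $r+\delta_0$. Both attain their maximum at $0$, and $T(r+\delta_0)=T(r)+3b(r)+1$.
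\end{proof}

Let $\omega$ be a primitive cube root of unity. Any three real numbers can be written uniquely as $\eta+2\operatorname{Re}(\omega^lz)$, $l=0,1,2$, with $\eta\in\mathbb R$ and $z\in\mathbb C$. Their first three power sums are
\begin{equation}\label{eq:three}
3\eta,\qquad 3\eta^2+6|z|^2,\qquad 3\eta^3+18\eta|z|^2+6\operatorname{Re}z^3 .
\end{equation}
The two smallest numbers coincide exactly when $z^3\ge0$, and the two largest exactly when $z^3\le0$.

Now let $K$ be a complement to a subgroup $\langle e,e'\rangle$ of order four. Writing each triple $(r_{k\oplus e},r_{k\oplus e'},r_{k\oplus e\oplus e'})$ in this way defines functions $\eta,z$ on $K$. If $f_0,f_1,f_2$ are the three components of the triple, then $T(r)=T(r|_K)+3\sum_lT(r|_K,f_l,f_l)+6T(f_0,f_1,f_2)$. That is,
\begin{equation}\label{eq:Tthree}
T(r)=T(r|_K)+9T(r|_K,\eta,\eta)+6T(\eta)+18T(r|_K-\eta,z,\bar z)+12\operatorname{Re}T(z).
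\end{equation}

\begin{lemma}\label{lem:flag}
Suppose that $r\in\Delta_s$ is nonincreasing and is not constant on some block. Then there is $r'\in\Delta_s$ with $b(r')=b(r)$, $a(r')>a(r)$ and $T(r')\ge T(r)$.
\end{lemma}
\begin{proof}
Let the block be $[e',2e')$. Choose a power of two $e<e'$ such that the restriction of $r$ to the block is not invariant under translation by $e$. Let $K$ be spanned by the powers of two other than $e,e'$. Every triple is nonincreasing, and in at least one of them the last two entries differ. Replace $z$ by $|z|$. The least entry of each triple does not decrease, so we stay in $\Delta_s$. By \eqref{eq:three}, $b$ is unchanged and $a$ increases strictly.

We have $r_k\ge\eta_k$ for $0\ne k\in K$. The contribution of $k=0$ to $T(r|_K-\eta,z,\bar z)$ is $-\eta_0\sum|z|^2$, which is unchanged. So no term of \eqref{eq:Tthree} decreases.
\end{proof}

\section{Proof of Theorem \ref{thm:region}}
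By Proposition~\ref{prop:inv} and Lemma~\ref{lem:convex}, it remains to compute $v_s^\pm$. We study critical points in Section~\ref{sec:crit}. Part (i) is proved in Section~\ref{sec:upper}, and the other parts in Sections~\ref{sec:lower} and~\ref{sec:small}.

\subsection{The second variation}\label{sec:crit}
For real numbers $\kappa,\nu$ put
\[
L=\kappa a+T-3\nu b,\qquad \Gamma(g)=\frac13\frac{\partial L}{\partial r_g}=\kappa r_g^2-2\nu r_g+(r*r)(g).
\]
For $\mu>0$ we have
\begin{equation}\label{eq:mult}
v-\mu u=\mu L\qquad\text{with }\kappa=7/\mu,\quad \nu=1-1/\mu .
\end{equation}
Write $m(p)=\sum_{g<p}r_g$. We call $[p,q)$ a \emph{step of height $\rho$} if $p,q$ are powers of two, $r=\rho>0$ on $[p,q)$, and $r$ is constant on each later block. On such a step,
\[
r*r=2m(p)\rho+(q-2p)\rho^2+\sum_{h\ge q}r_h^2 .
\]
Attach to the step the number
\[
\theta=m(p)-\nu+(\kappa-p)\rho=m(q)-\nu+(\kappa-q)\rho=\frac{(q-\kappa)m(p)+(\kappa-p)m(q)}{q-p}-\nu .
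\]
For adjacent steps $[p,q)$ and $[q,q')$ of heights $\rho$ and $\rho'$, substitution gives
\begin{equation}\label{eq:corner}
\Gamma(p)-\Gamma(q)=(\rho-\rho')(\theta+\theta'),\qquad \theta-\theta'=(\kappa-q)(\rho-\rho').
\end{equation}

\begin{lemma}\label{lem:index}
Suppose that $r$ has steps $[p_{i-1},p_i)$, $i=1,2,3$, with strictly monotone heights $\rho_i$. Let $\Pi$ be the plane obtained by varying these heights and keeping the total mass fixed. If $r$ is a critical point of $L|_\Pi$, then $p_1<\kappa<p_2$. Moreover, $r$ is then a strict local minimum of $L|_\Pi$ if the heights decrease, and a strict local maximum if they increase.
\end{lemma}
\begin{proof}
Use the coordinates $m_i=m(p_i)$, $i=1,2$, and put $\delta_i=\rho_i-\rho_{i+1}$. By \eqref{eq:corner}, $\partial L/\partial m_i=3\delta_i(\theta_i+\theta_{i+1})$. At a critical point, therefore,
\[
-2\theta_2=\delta_1(\kappa-p_1)=\delta_2(p_2-\kappa).
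\]
As $\delta_1\delta_2>0$, this forces $p_1<\kappa<p_2$. Let $\xi=(\kappa-p_1)/(p_2-p_1)\in(0,1)$. The Hessian is
\[
3\begin{pmatrix}
\delta_1\bigl(\frac{\kappa-p_0}{p_1-p_0}+1-\xi\bigr)&\delta_1\xi\\[3pt]
\delta_2(1-\xi)&\delta_2\bigl(\xi+\frac{p_3-\kappa}{p_3-p_2}\bigr)
\end{pmatrix}.
\]
Its determinant is positive and its diagonal entries have the sign of the $\delta_i$.
\end{proof}

The case $\kappa=0$, $\nu=1$ shows that $u|_\Pi$ is not critical at $r$. The same holds for $v|_\Pi$ and $b|_\Pi$, because the heights differ. So the level sets of these functions in $\Pi$ are smooth curves near $r$.

\subsection{The upper boundary}\label{sec:upper}
\begin{proof}[Proof of Theorem \ref{thm:region}(i)]
Let $u_l<c<u_{l-1}$ with $2\le l\le s$, and let $r$ maximize $v$ on $\{u\le c\}$.

\emph{Step 1: two values.} By Lemma~\ref{lem:sort} we may take $r$ nonincreasing. By Lemma~\ref{lem:flag} it is constant on blocks. Suppose it has at least three positive values, and let $\Pi$ be as in Lemma~\ref{lem:index}. On $\Pi$ we have $dv=\mu\,du$ at $r$ for some $\mu>0$. By \eqref{eq:mult} and the lemma, $v$ increases when $r$ moves along the level curve of $u$. This is impossible. Hence $r$ is an interior point of a segment $[U_i,U_j]$, and necessarily $i<l\le j$.

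\emph{Step 2: $j=l$.} Put $n=2^i$ and $M=2^j$. Let $\alpha>\beta$ be the two positive values of $r$, and put $m=(n-1)\alpha$ and $q=1-m=(M-n)\beta$. Then
\begin{align*}
u&=3(n-1)\alpha^2-(n-1)(n-2)\alpha^3+(M-n)(2M-n)\beta^3,\\
v&=(n-1)(7\alpha^3+3\alpha^2)+(M-n)(7\beta^3+3\beta^2).
\end{align*}
Regard these as functions of real variables $m$ and $M\ge2^l$. With $D=n(\alpha+\beta)+2q$,
\begin{align*}
\partial_mu&=3(\alpha-\beta)D,&\partial_Mu&=-2M\beta^3,\\
\partial_mv&=3(\alpha-\beta)(7\alpha+7\beta+2),&\partial_Mv&=-3\beta^2-14\beta^3 .
\end{align*}
For each $M$, in the range $\alpha\ge\beta\ge0$, the function $u$ increases from $(2M-1)/(M-1)^2<c$ to $u_i>c$. So $u=c$ defines $m$ as a smooth function of $M$. Using $2M\beta=D-n(\alpha-\beta)$, we find along this curve
\[
\frac{dv}{dM}=\beta^2\left(\frac{(\alpha-\beta)(14q-2n)}{D}-1\right).
\]
This is negative, because $14\alpha q<(6\alpha+2q)(\alpha+q)\le3n\alpha+2q$ implies $\alpha(14q-2n)<D$. Thus $\gamma_{ij}(c)<\gamma_{il}(c)$ if $j>l$, and we conclude that $j=l$.

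\emph{Step 3: the index $i$.} Let $\mu=\gamma_{ij}'(c)$ and $\kappa=7/\mu$. By \eqref{eq:expand}, at $U_j+\sigma\phi_i$ we have
\[
v-\mu u=v_j-\mu u_j-B\sigma^2+\mu C_\kappa(\phi_i)\sigma^3,
\]
with $B$ independent of $i$. The point $r$ is a positive critical point of this cubic, so it is its minimum on $\sigma\ge0$. By Lemma~\ref{lem:ends}, there is $i'\in\{1,j-1\}$ with $C_\kappa(\phi_{i'})\ge C_\kappa(\phi_i)$. Then $v-\mu u\ge v(r)-\mu c$ on the whole segment $[U_{i'},U_j]$. In particular $\gamma_{i'j}(c)\ge v(r)$. By \eqref{eq:slope} we have $\kappa<7$, so we can take $i'=j-1$ when $j\ge6$. For $j=2$ the two choices coincide.

This proves the formula on the open intervals. Since $v_s^+$ is nondecreasing, letting $c$ decrease to $u_l$ gives $v_s^+(u_l)=v_l$. Also $v_s^+(3)=10$. So the formula holds at the endpoints as well.
\end{proof}

\subsection{The lower boundary}\label{sec:lower}
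For the rest of the paper, $M=2^s$ and $N=M-1$.

\begin{proof}[Proof of Theorem \ref{thm:region}(ii)]
Let $c\ge6/M$. Since $T\ge0$, the set $\{u=c\}$ lies in $\{3b\ge c\}$. By convexity, a minimizer of $v$ on the latter set has $3b=c$. For any three of its positive entries, rotating $z$ in \eqref{eq:three} shows that the two largest are equal. So its positive entries are all equal, except possibly for one smaller entry, and the minimum is $w(c)$. As $c\ge6/M$, there are at most $M/2$ positive entries. Placing them in $[M/2,M)$ gives $T=0$, so the value $w(c)$ is attained with $u=c$.
\end{proof}

Let $\phi=\phi_{s-1}$, taken with $j=s$. Let $S$ be the sphere of real functions $\psi$ supported on $[1,M)$ with sum zero and $b(\psi)=1$.

\begin{lemma}\label{lem:sphere}
The inequality $C_\kappa(\psi)\le C_\kappa(\phi)$ holds for $\psi\in S$ in each of the following cases:
\begin{enumerate}
\item $0<\kappa\le\sqrt M$;
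\item $M=64$, $8<\kappa\le9.5$ and $a(\psi)\le0.185$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $\sigma>0$ so small that $U_s+\sigma S$ lies in the interior of $\Delta_s$. By \eqref{eq:expand}, it is equivalent to maximize $C_\kappa$ on this level set of $b$. By Lemmas~\ref{lem:sort} and~\ref{lem:flag}, some maximizer is nonincreasing and constant on blocks. It is critical for $L$ for some $\nu$. If it had at least three values, Lemma~\ref{lem:index} would allow us to increase $C_\kappa$ along a level curve of $b$. So it equals $U_s+\sigma\phi_i$ for some $i$, and Lemma~\ref{lem:ends} applies.

(2) Here $\lambda=32/31$. We have $E:=C_\kappa(\phi)>7.8$, $C_8(\phi)<7.9$ and $\max\phi=\sqrt{\lambda/63}<0.129$. Suppose that $C_\kappa(\psi)>E$. Then
\[
\max\widehat\psi\ge T(\psi)>7.8-9.5\cdot0.185>6 .
\]
After an automorphism of $G$, this maximum occurs at the character $\chi_0$ with kernel $[0,32)$. The orthogonal projection of $\chi_0$ to the span of $S$ is a positive multiple of $\phi$ of length less than $8$. Hence $\psi=\xi\phi+\zeta\psi'$, where $\xi>3/4$, $\zeta=\sqrt{1-\xi^2}$, and $\psi'\in S$ is orthogonal to $\phi$.

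Expand $C_\kappa(\psi)$. The term in $\xi^2\zeta$ vanishes, because on each of $[1,32)$ and $[32,64)$ the functions $\phi^2$ and $\phi*\phi$ are constant and $\psi'$ has sum zero. We have $T(\phi,\psi',\psi')\le0$, because $\widehat{\psi'}(\chi_0)=0$ and $\widehat\phi\le0$ at the other characters. Finally $3\kappa\max\phi<3.7$, and $C_\kappa(\psi')\le C_8(\psi')+1.5<9.4$ by (1). Therefore
\[
C_\kappa(\psi)\le E\xi^3+\zeta^2(3.7\xi+9.4\zeta)\le E\xi^3+10.2(1-\xi^2)\le E,
\]
where the last step uses $1-\xi^3\ge\frac{37}{28}(1-\xi^2)$ for $3/4\le\xi\le1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:region}(iii) for $s\ge6$]
Let $u(r)=c\in(u_s,6/M]$. We must show that $v(r)\ge\gamma_s^-(c)$. By Cauchy--Schwarz, $a(r)\ge b(r)^2$. So if $b(r)\ge2/M$, then $v(r)\ge v(F_{M/2})\ge\gamma_s^-(c)$.

Otherwise write $r=U_s-\sigma\psi$ with $\psi\in S$ and $\sigma>0$. Then $r'=U_s-\sigma\phi$ lies on $[F_1,F_{M/2}]$, with parameter $t=-\sigma\sqrt{N/\lambda}$. Let $\mu$ be the slope \eqref{eq:slope} at $r'$, and let $\kappa=7/\mu$. By \eqref{eq:expand},
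\[
(v-\mu u)(r)-(v-\mu u)(r')=\mu\sigma^3\bigl(C_\kappa(\phi)-C_\kappa(\psi)\bigr).
\]
If this is nonnegative, then $(c,v(r))$ lies on or above a tangent line of the concave function $\gamma_s^-$, and we are done. The slope at $t=-1/\lambda$ is $2(M+7)/3M$, so $\kappa\le21M/(2M+14)$. For $s\ge7$ this is less than $\sqrt M$, and Lemma~\ref{lem:sphere}(1) applies.

For $s=6$ we get $\kappa<9.5$, and we may assume $\kappa>8$. The slope at $t=-1/2$ exceeds $7/8$, so $t<-1/2$ and $\sigma>0.064$. By \eqref{eq:expand}, the inequality $a(r)\ge b(r)^2$ reads $a(\psi)\le1/(63\sigma)-\sigma$. This is less than $0.185$, and Lemma~\ref{lem:sphere}(2) applies.
\end{proof}

\subsection{The lower boundary in small rank}\label{sec:small}
The next proposition proves part (iv). It also proves (iii) for $s=2$, where the list consists of $[F_1,F_2]$ alone. At the endpoints $c=u_s$ and $c=6/M$, we already know that $F_1$ and $F_{M/2}$ are minimizers.

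\begin{proposition}
Let $s\ge2$ and $u_s<c<6/M$. The minimum of $v$ on $\{u\ge c\}$ is attained on one of the segments or triangles listed in Theorem~\ref{thm:region}(iv).
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sort} there is a nondecreasing minimizer $r$. Let $[p,M)$ be its support. We have $p<M/2$, since otherwise $T=0$ and $c=3b\ge6/M$.

\emph{Step 1: multipliers.} Suppose that $r$ is a critical point of $u$ on the face with support $[p,M)$. Then $u\ge c$ on this face, so $r$ minimizes $v$ on it and $r=F_p$. Criticality now means that $r*r$ is constant on $[p,M)$. Equivalently, $|Z\cap(Z\oplus g)|$ is constant for $g\ge p$, where $Z=[0,p)$. This number vanishes for $g=M-1$, and is positive for $g=p$ unless $p$ is a power of two. So $p$ is a power of two, and we are done.

In the remaining case the Kuhn--Tucker conditions hold, with a multiplier $\mu\ge0$. Here $\mu>0$, because $v$ is convex and $r\ne U_s$. With $\kappa,\nu$ as in \eqref{eq:mult}, the function $\Gamma$ is constant on $[p,M)$, and at least equal to that constant on $[1,p)$.

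\emph{Step 2: $r$ is constant on every block $[n,2n)$ with $n>p$.} Suppose not, and take the last block on which this fails. Let $g\ne h$ lie in $[p,2n)$, and let $K$ be a complement to $\langle g,h\rangle$ in the subgroup $[0,2n)$. The later blocks contribute equally to $(r*r)(g)$ and $(r*r)(h)$, so $\Gamma(g)=\Gamma(h)$ reads
\begin{equation}\label{eq:pair}
(r_h-r_g)\bigl(\kappa(r_g+r_h)-2\nu\bigr)=2\sum_{k\in K}(r_{k\oplus g\oplus h}-r_k)(r_{k\oplus h}-r_{k\oplus g}).
\end{equation}
Choose a power of two $e<n$ such that $r|_{[n,2n)}$ is not invariant under translation by $e$. Let $K$ be spanned by the other powers of two below $n$. Choose $g\in n\oplus K$ with $r_{g\oplus e}-r_g$ largest, and put $h=g\oplus e$. Then $r_h>r_g$, and \eqref{eq:pair} gives
\[
\kappa(r_g+r_h)-2\nu\le2\sum_{k\in K}(r_{k\oplus e}-r_k).
\]
Now apply \eqref{eq:pair} to the pair $(n-1,n)$, with the same $K$. The two factors in each summand are at least $r_{k\oplus e}-r_k\ge0$ and $r_n-r_{n-1}$, respectively. If $r_n>r_{n-1}$, we obtain $r_{n-1}+r_n\ge r_g+r_h$, which contradicts monotonicity. So $r_n=r_{n-1}$.

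Apply \eqref{eq:pair} to the same pair with $K=[0,n/2)$. All the summands are nonnegative, hence zero. The one with $k=n/2-1$ is
\[
(r_{3n/2}-r_{n/2-1})(r_{3n/2-1}-r_{n/2}).
\]
Thus $r$ is constant, and positive, on $[n/2,3n/2)$. Use \eqref{eq:Tthree} with $e=3n/2$, $e'=n$, and the complement spanned by the powers of two other than $n/2$ and $n$. The function $z$ is real, nonnegative and not identically zero, and the triples with $z_k\ne0$ have positive entries. Multiply $z$ by a unit complex number close to $1$ and different from $1$. This preserves $b$, decreases $a$, and does not increase $T$. It contradicts the minimality of $r$.

\emph{Step 3: the block $[n,2n)$ containing $p$.} Suppose that $r$ is constant on this block. If $r$ had at least three positive values, Lemma~\ref{lem:index} would allow us to decrease $v$ along a level curve of $u$. So $r$ lies on a segment $[F_n,F_q]$.

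Otherwise put $\rho'=r_n<\rho=r_{2n-1}$ and $\beta=r_{2n}$. The function $r*r$ is constant on the block, so $\Gamma(n)\ge\Gamma(2n-1)$ gives $\kappa(\rho+\rho')\le2\nu$. In particular $\nu>0$, and so $\kappa<7$. The equation $\Gamma(2n-1)=\Gamma(2n)$ gives
\[
(\beta-\rho)\bigl(\kappa(\beta+\rho)-2\nu\bigr)=2\beta\bigl(n\beta-m(2n)\bigr)>2n\beta(\beta-\rho).
\]
Hence $\beta>\rho$ and $\kappa\beta>2n\beta$. So $n=2$ and $4<\kappa<7$. By the first assertion of Lemma~\ref{lem:index}, $r$ has at most two values on $[4,M)$. If it has one, then $r\in[F_2,F_3,F_4]$. If it has two and $\rho'=0$, then $r\in[F_3,F_4,F_q]$ for some power of two $q\ge8$.

It remains to exclude the case where $\rho'>0$ and there are steps $[4,q)$ and $[q,M)$ of heights $\beta<\beta'$. Vary $\rho',\beta,\beta'$, using the coordinates $m_1=m(4)$ and $m_2=m(q)$. Then
\[
\tfrac13\partial_1L=\kappa\rho'^2-2\nu\rho'-(\kappa-4)\beta^2-2(m_1-\nu)\beta,\qquad
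\tfrac13\partial_2L=(\beta-\beta')(\theta+\theta').
\]
Both vanish at $r$, and $\kappa\rho'<\nu$. This gives $2\theta<(\kappa-4)\beta$ and $2\theta=(q-\kappa)(\beta'-\beta)$. So $\varepsilon=2\theta/(q-4)$ satisfies $0<\varepsilon<\min(\beta,\beta'-\beta)$. The Hessian of $L/3$ has off-diagonal entry $-\varepsilon$ and diagonal entries
\[
2(\kappa\rho'-\nu)-2\beta+\varepsilon<-\varepsilon,\qquad
(\beta-\beta')\Bigl(\frac{\kappa-4}{q-4}+\frac{M-\kappa}{M-q}\Bigr)<-\varepsilon .
\]
It is negative definite. Since $\mu\,du=dv\ne0$ on this plane, we can again decrease $v$ along a level curve of $u$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:bounds} and Corollary \ref{cor}}
\begin{proof}[Proof of Theorem \ref{thm:bounds}]
The set $\cR_1$ is the single point $(x,y)=(2,1/2)$, so let $s\ge2$. By \eqref{eq:coord},
\[
\frac12-\SCI=\frac{P}{2(1+u)^2},\qquad P=(1+u)(1+9u)-8v .
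\]
It is enough to study $P$ on the graph of $v^+$. This function is convex on each $[u_j,u_{j-1}]$, and $v_j<2u_j$ for $j\ge3$. So for $u\le u_3$ we have $v<2u$ and $P>(1-3u)^2$. Three arcs remain, and on them \eqref{eq:arc} gives
\begin{align*}
\gamma_{12}:&\quad 9P=16t^2\bigl(6-13t+t^2(6-t)^2\bigr),\\
\gamma_{23}:&\quad 49^2P=\tfrac{32}9(1-t)(225+225t+891t^2-1352t^3+1240t^4-200t^5),\\
\gamma_{13}:&\quad 49^2P=800+10656t^2-91440t^3+1296t^4(12-t)^2 .
\end{align*}
For $0\le t\le1$, the last factors in the first two lines are at least $6-13t+25t^2$ and $225+t^2(891-1352t+1040t^2)$. The third line is at least
\[
800(1-5t^2)^2+t^2(18656-91440t+136816t^2).
\]
The three quadratic trinomials have negative discriminant. Hence $P\ge0$, with equality only at $(u_2,v_2)=(7/9,16/9)$. This is the point $(x,y)=(1,9/8)$, and it is the image of $U_2\in\Delta_s$.

For the second bound, write $r=U_s+f$. Since $\widehat f\ge-1$, we have $T(f)\ge-b(f)$. Together with \eqref{eq:expand} and $a(r)\ge b(r)^2$, this gives
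\[
u(r)-u_s\le5b(f),\qquad v(r)-v_s\ge(3+14/N)\,b(f).
\]
The number $\mu_0=v_s/(1+u_s)=(3M+4)/M^2$ satisfies $5\mu_0\le20/M\le3+14/N$. Therefore $v\ge\mu_0(1+u)$, and
\[
x\ge\frac{1+2\mu_0}3=\frac{(M+2)(M+4)}{3M^2},
\]
with equality at $U_s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the uniformity in Proposition~\ref{prop:inv}, the set in (i) is the closure of $\bigcup_s\cR_s$. Theorem~\ref{thm:region} describes this closure, since $w$ and $v^+$ are continuous on $[0,3]$.

Any three surfaces in $\mathbb P^3$ meet. By Pardini's criterion \cite[Proposition 3.1]{Pa}, a generic cover of $\mathbb P^3$ is therefore smooth exactly when no three elements $g$ with $d_g>0$ have sum zero, that is, when $T(r)=0$. In that case $u=3b$ and $w(u)\le v\le u+7b^{3/2}$.

Conversely, every finite probability vector can be placed on $[2^{s-1},2^s)$ for large $s$, and it is then a limit of proportions of smooth covers. On this face $u=3b$, and the values of $v$ for fixed $b$ form an interval, by the proof of Lemma~\ref{lem:convex}. For $b>0$ and $s$ large, this interval starts at $w(3b)$. Its right endpoint tends to $3b+7b^{3/2}$ as $s\to\infty$, as we see by taking one large entry and all the others equal. This proves the description in (ii).

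On the upper boundary of that set, with $u=3t^2$, we have $\SCI=4(7t^3-9t^4)/(1+3t^2)^2$. The maximum on $[0,1]$ occurs where $7t^2+12t=7$, that is, at $t=(\sqrt{85}-6)/7$, and it has the stated value.
\end{proof}

\end{document}
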